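\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,tikz-cd}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\vp}{\varphi}
\newcommand{\hQ}{\tfrac{iQ}{2}}
\numberwithin{equation}{section}

\title{The complete non-polynomial $q$-Askey scheme: confluent limits, orthogonality, and hidden symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

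\begin{document}

\begin{abstract}
Lenells and Roussillon built a non-polynomial version of part of the $q$-Askey scheme from seven particular limits of Ruijsenaars' hypergeometric function. We determine the behavior of this function along arbitrary sequences of real parameters and variables, and thereby find all confluent limits of its unitary kernel. The complete scheme consists of eleven families and two elementary kernels. We prove that every element is the kernel of a unitary transform with an explicit Plancherel weight, and we describe what remains of the hidden $D_4$ symmetry. This answers two questions of Lenells and Roussillon.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
The $q$-Askey scheme collects the families of polynomials that descend from the Askey--Wilson polynomials \cite{KLS2010}. These families are connected by limits, they are eigenfunctions in both the degree and the argument, and they are orthogonal. Lenells and Roussillon \cite{LR} carried the first two properties over to a non-polynomial setting. Starting from Ruijsenaars' function $\mathcal R$ \cite{R1}, they constructed seven confluent limits $\mathcal H,\mathcal S,\mathcal X,\mathcal Q,\mathcal L,\mathcal W,\mathcal M$, each of which solves four difference equations and has a polynomial limit. In \cite[Section 12.2]{LR} they ask whether these functions are kernels of unitary transforms, and what becomes of the $D_4$ symmetry of $\mathcal R$. Since their limits are modeled on a part of the $q$-Askey scheme, one may also ask which limits are missing.

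This paper settles the three questions.
\begin{itemize}
\item \emph{Completeness.} Let the four real parameters and the two variables of $\mathcal R$ run through arbitrary sequences. Along a subsequence, the unitary kernel built from $\mathcal R$ either tends to zero, or converges to a member of one of eleven families, or is asymptotic to twice the real part of one of two elementary kernels, up to phase factors (Theorem \ref{thm:complete}). The families are $\mathcal R,\mathcal H,\mathcal S,\mathcal X,\mathcal Q,\mathcal L,\mathcal W$ and four others, $\mathcal P,\mathcal A,\B,\G$; see Figure \ref{fig}. The elementary kernels are $\mathcal M$ and the Fourier kernel.
\item \emph{Orthogonality.} All thirteen kernels are unitary for all real parameters, both for $b>0$ and for $|b|=1$ (Theorem \ref{thm:unitary}). Theorem \ref{thm:LR} lists the Plancherel weights of the functions of \cite{LR}, and Theorem \ref{thm:complex} treats complex parameters.
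\item \emph{Symmetry.} The group $W(D_4)$ descends to $W(D_3)$ for $\mathcal H$, $W(D_2)$ for $\mathcal S$, $S_3$ for $\mathcal L$, and $S_2$ for $\mathcal W$ (Corollary \ref{cor:sym}).
\end{itemize}
We also give the difference equations of the four additional families. As polynomial limits we obtain the $q$-Bessel, Al-Salam--Carlitz, and Stieltjes--Wigert polynomials, which are not covered by \cite{LR}.

\begin{figure}[h]
\centering
\begin{tikzcd}[row sep=1.3em]
 & & & \boxed{\B} & \\
\mathcal R \ar[r] & \mathcal H \ar[r]\ar[d] & \mathcal S \ar[r]\ar[d] & \mathcal X \ar[r]\ar[d]\ar[u] & \mathcal Q \ar[d] \\
 & \mathcal L \ar[r] & \mathcal W \ar[r]\ar[d]\ar[dl,dashed] & \boxed{\mathcal P} \ar[r] & \boxed{\mathcal A} \\
 & \mathcal M & \boxed{\G} & &
\end{tikzcd}
\caption{The complete scheme, without the Fourier kernel, and its principal arrows. The boxed elements do not appear in \cite{LR}. The dashed arrow is oscillatory.\label{fig}}
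\end{figure}

Our approach is to treat parameters and variables on the same footing. Suitably normalized, $\mathcal R$ is a function on $\R^6$ invariant under the Weyl group $W(D_6)$. This symmetry is known \cite{BRS,E}, and it extends the $D_4$ symmetry found in \cite{R2}. We show that three asymptotic formulas, Theorems \ref{thm:Phi}, \ref{thm:B}, and \ref{thm:T}, cover a whole Weyl chamber.

Unitarity was known at the two ends of the scheme. For $\mathcal R$, it was obtained in different parameter ranges by Ponsot and Teschner \cite{PT}, by Ruijsenaars \cite{R3}, and recently by Groenevelt and Ledoux \cite{GL}, who also allow $|b|=1$. The functions $\mathcal Q$ and $\B$ are relativistic Toda eigenfunctions, whose spectral theory is developed in \cite{Ka,KLS2002,R2011,FT,SS}. We use the expansion theorem for $\B$ as an input. The idea of factoring the top transform through it comes from quantum Teichm\"uller theory; see \cite{NT}. We know of no earlier Plancherel theorem for $\mathcal H,\mathcal S,\mathcal X,\mathcal L$, or $\mathcal W$.

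Many limits of hyperbolic integrals in special directions appear in van de Bult's thesis \cite{vdB}, and we do not claim that the limiting integrals are individually new. Ruijsenaars' asymptotics in one variable \cite{R2} is the prototype of Theorem \ref{thm:T}. What is added here is the treatment of all sequences, and with it the proof that the list is exhaustive. Related classifications for $q$-series are given in \cite{BR,Koo}.

\subsection{Organization of the paper}
Section \ref{sec:sb} collects preliminaries. Section \ref{sec:J} introduces the symmetric form $\J$ of $\mathcal R$, and Sections \ref{sec:Phi}--\ref{sec:T} treat its three asymptotic regimes. Orthogonality and completeness are proved in Sections \ref{sec:orth} and \ref{sec:complete}. Section \ref{sec:new} contains the difference equations and polynomial limits, and Section \ref{sec:persp} lists what remains open.

\subsection{Standing assumption}
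\begin{assumption}
Either $b>0$, or $|b|=1$ and $\re b>0$. In both cases $Q=b+b^{-1}>0$. All other parameters are real unless we say otherwise.
\end{assumption}
We keep $b$ fixed and put $\epsilon=\frac18\min(\re b,\re b^{-1})$. Multiple indices denote sums, so that $x_{123}=x_1+x_2+x_3$. Test functions are smooth and compactly supported.

\section{The functions $s_b(z)$ and $\vp(z)$}\label{sec:sb}

The double sine function is the meromorphic continuation of
\[
s_b(z)=\exp\bigg[i\int_0^\infty\frac{dy}{y}\Big(\frac{\sin 2yz}{2\sinh (by)\sinh (y/b)}-\frac zy\Big)\bigg],\qquad |\im z|<\frac Q2 .
\]
In this strip we define $s_b^{1/2}$ by halving the exponent. We use the following standard facts \cite{R1,BRS}. The poles of $s_b$ lie at $-\hQ-ijb-il/b$ with integers $j,l\ge0$, and the residue at $-\hQ$ is $\frac{i}{2\pi}$. Moreover,
\[
s_b(z)s_b(-z)=1,\qquad \overline{s_b(z)}=s_b(-\bar z),\qquad s_b(z+\tfrac{ib}2)=2\cosh(\pi bz)\,s_b(z-\tfrac{ib}2),\qquad s_b=s_{1/b}.
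\]
For real $v$ it follows that
\[
m(v):=4\sinh(\pi bv)\sinh(\pi v/b)=|s_b(v+\hQ)|^2=|s_b(v-\hQ)|^{-2}.
\]
Let $\beta=(Q^2-2)/24$, so that $Q^2/8-3\beta=1/4$. Then
\begin{equation}\label{asym}
\pm\ln s_b(z)=-i\pi(\tfrac{z^2}2+\beta)+O(e^{-\delta|\re z|}),\qquad \re z\to\pm\infty,
\end{equation}
for some $\delta>0$, locally uniformly in $\im z$ and in $b$ with $\re b>0$. Hence, in a horizontal strip and at a fixed distance from the poles,
\begin{equation}\label{bound}
|s_b(z)|\le Ce^{\pi|\re z|\im z}.
\end{equation}

Faddeev's quantum dilogarithm is $\vp(z)=e^{i\pi(z^2/2+\beta)}s_b(z)$. We put $\vp(z)^{1/2}=e^{i\pi(z^2/4+\beta/2)}s_b(z)^{1/2}$. Both functions are unimodular on $\R$ and tend to $1$ as $\re z\to+\infty$, and we give them the value $1$ there. We have
\begin{equation}\label{refl}
\vp(z)\vp(-z)=e^{i\pi(z^2+2\beta)}.
\end{equation}
By \eqref{bound}, for each $\delta>0$,
\begin{equation}\label{bdd}
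\vp(-z)\ \text{ and }\ 1/\vp(z)\ \text{ are bounded in the strip }\ 0\le\im z\le\tfrac Q2-\delta .
\end{equation}

\subsection{Two integral formulas}
Let $u,c\in\C^3$ satisfy $u_{123}-c_{123}=\hQ$, and let $\max\im u_j<\eta<\frac Q2+\min\im c_j$. The hyperbolic Saalsch\"utz formula \cite{V,vdB} states that
\begin{equation}\label{saal}
\int_{\R+i\eta}\prod_{j=1}^3s_b(y-u_j-\hQ)s_b(c_j-y)\,dy=\prod_{j,l=1}^3s_b(c_l-u_j).
\end{equation}
We need one of its limiting cases.

\begin{lemma}\label{lem:G}
Let $a\in\R$ and $a'\in[-\infty,\infty)$. Let the contour follow $\im z=\epsilon$ from $-\infty$ until it has passed $a$ and $a'$, and then follow $\im z=-\epsilon$ to $+\infty$. Then
\begin{equation}\label{G}
\int e^{-i\pi z^2}\frac{\vp(z-a-\hQ)\vp(z-a'-\hQ)}{\vp(z-a-a')}\,dz=\frac{e^{-i\pi/4}}{\vp(-a)\vp(-a')}.
\end{equation}
\end{lemma}
\begin{proof}
Let $a'$ be finite and $d=\Lambda-\frac{3iQ}8$. Take $u=(a,a',2d+\hQ)$ and $c=(a+a',d,d)$ in \eqref{saal}, and express $s_b$ through $\vp$. The result is \eqref{G} with the additional factors
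\[
\frac{\vp(d-z)^2}{\vp(2d+iQ-z)}\qquad\text{and}\qquad\frac{\vp(d-a)^2\vp(d-a')^2}{\vp(d+\hQ)^2\,\vp(2d+\hQ-a-a')}
\]
in the integrand and on the right-hand side, respectively. Both tend to $1$ as $\Lambda\to+\infty$, and the first is bounded on the contour by \eqref{bdd}. Dominated convergence gives \eqref{G}. The limit $a'\to-\infty$ is taken in the same way.
\end{proof}

\subsection{Three unitary kernels}
Define
\[
k(v)=e^{-\pi Qv}\vp(v-\hQ),\qquad A(y,s)=s_b(y+s-\hQ)\,s_b(y-s-\hQ).
\]

\begin{lemma}\label{lem:basic}
Let $a(y,s)$ be one of
\[
e^{-2\pi iys}\quad(s\in\R),\qquad k(y-s)\quad(s\in\R),\qquad \sqrt{m(2s)}\,A(y,s)\quad(s>0).
\]
For a test function $f$, the function $\int a(y,s)f(s)\,ds$ is holomorphic for $\im y>0$ and continuous up to $\R$. The map from $f$ to the boundary value extends to a unitary operator onto $L^2(\R)$.
\end{lemma}
\begin{proof}
The only singularities with $\im y\ge0$ are simple real poles, so continuity follows from the Sokhotski--Plemelj formula. The first case is Plancherel's theorem.

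By \eqref{refl}, $\overline{k(-\bar v)}$ is a unimodular constant times $e^{-i\pi v^2}\vp(v-\hQ)$. Formula \eqref{G} with $a'=-\infty$ and $z=v+a$ shows that its Fourier transform is unimodular. (After pairing with a test function of $a$, the contour can be moved to $\R+i0$.) Thus convolution with $k(v+i0)$ is unitary.

For $b>0$ the third case is Kashaev's theorem \cite{Ka}, proved rigorously in \cite[Theorem 1]{FT}: the Fourier transform of $A(\,\cdot+i0,s)$ is the kernel of a unitary map from $L^2(\R)$ onto $L^2(\R_+,m(2s)ds)$. Write $A_\pm=A(\pm y+i0,s)$, so that $\overline{A_+}=A_-$. Unitarity amounts to the identities
\begin{align*}
\int_\R\Big(\int A_+f\,ds\Big)\Big(\int A_-g\,ds\Big)dy&=\int_0^\infty\frac{fg}{m(2s)}\,ds,\\
\int_0^\infty\Big(\int A_+f\,dy\Big)\Big(\int A_-g\,dy\Big)m(2s)\,ds&=\int_\R fg\,dy
\end{align*}
for test functions of $s$ and of $y$, respectively. By \eqref{asym}, the first outer integrand decays exponentially. The second decays rapidly, because $A(y,s)=e^{-2\pi iys-\pi Qs}(1+O(e^{-\delta s}))$. These estimates are locally uniform for $\re b>0$. Both identities are therefore holomorphic in $b$, and they persist for $|b|=1$.
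\end{proof}

\section{The function $\J$}\label{sec:J}

\subsection{Definition and integral representation}
For $x\in\R^6$ put
\[
w=\tfrac12(x_1+\dots+x_6),\qquad \xi_j=x_j-\tfrac w2 .
\]
The map $x\mapsto\xi$ is a linear bijection, and $w=-(\xi_1+\dots+\xi_6)$. The two vectors
\[
u=(\xi_1,\xi_2,\xi_3,-\xi_{456}),\qquad c=(-\xi_4,-\xi_5,-\xi_6,\xi_{123})
\]
have the same sum.

\begin{definition}
For any $0<\eta<Q/2$, we set
\begin{equation}\label{defJ}
\J(x)=\prod_{j,l=1}^4s_b(u_j-c_l)^{1/2}\int_{\R+i\eta}I(y)\,dy,\qquad I(y)=\prod_{j=1}^4s_b(y-u_j-\hQ)s_b(c_j-y).
\end{equation}
\end{definition}
The prefactor is unimodular. By \eqref{bound}, away from the poles,
\begin{equation}\label{Ibound}
|I(X+i\eta)|\le C\exp\Big(-\pi(\tfrac Q2-\eta)\sum_j|X-u_j|-\pi\eta\sum_j|X-c_j|\Big).
\end{equation}
After a translation of $y$, the integral in \eqref{defJ} is the one that defines $\mathcal R$ in \cite[Section 3]{LR}, with
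\begin{equation}\label{dict}
x=(\sigma_t+\sigma_s,\sigma_t-\sigma_s,\vartheta),\qquad\vartheta=(\theta_0-\theta_1,\ \theta_0+\theta_1,\ \theta_\infty+\theta_t,\ \theta_\infty-\theta_t).
\end{equation}

\subsection{Symmetry}
The group $W(D_r)$ acts on $\R^r$ by permutations and by changes of an even number of signs. The next result is known. To fix the normalization, we include the usual double integral argument \cite{BRS}.

\begin{proposition}\label{prop:D6}
The function $\J$ is real and $W(D_6)$-invariant.
\end{proposition}
\begin{proof}
Subtract the common mean from $u$ and $c$. The entries of $u$ and of $-c$ become the numbers $\frac12(\pm x_1\pm x_2\pm x_3)$ and $\frac12(\pm x_4\pm x_5\pm x_6)$ with an even number of minus signs. This gives invariance under $W(D_3)\times W(D_3)$. Together with this subgroup, the reflection $(x_3,x_6)\mapsto(-x_6,-x_3)$ generates $W(D_6)$. Up to a common translation, it sends $(u,c)$ to
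\[
\tilde u=u+\gamma(1,1,-1,-1),\qquad\tilde c=c-\gamma(1,1,-1,-1),\qquad\gamma=\tfrac12(c_{12}-u_{12})=\tfrac12(u_{34}-c_{34}).
\]
Make the parameters slightly complex, with $\im\gamma<0$. Integrate
\[
s_b(y-z-\gamma-\hQ)s_b(z-y-\gamma-\hQ)\prod_{j=1,2}s_b(y-u_j-\hQ)s_b(c_j-y)\prod_{j=3,4}s_b(z-\tilde u_j-\hQ)s_b(\tilde c_j-z)
\]
over $y,z\in\R+\frac{iQ}4$. The integral converges absolutely, and \eqref{saal} applies in either variable. Comparing the two results and canceling $s_b(-2\gamma-\hQ)$, we find
\[
\int\tilde I(z)\,dz=\prod_{j,l\le2}s_b(u_j-c_l)\prod_{j,l\ge3}s_b(u_j-c_l)\int I(y)\,dy .
\]
This extends to real parameters by continuity. The reflection negates the eight differences shown here, up to their order, and fixes the other eight. Hence it preserves $\J$.

Finally, $\overline{I(y;u,c)}=I(-\bar y;-u,-c)$. Up to translation and order, $(-u,-c)$ belongs to the point
\begin{equation}\label{xprime}
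x'=(x_1,x_2,-x_3,x_4,x_5,-x_6).
\end{equation}
Therefore $\overline{\J(x)}=\J(x')=\J(x)$.
\end{proof}

Every orbit meets the chamber $\mathcal C=\{x_1\ge\dots\ge x_5\ge|x_6|\}$. Call a sequence in $\R^6$ \emph{ordered} if it stays at a bounded distance from $\mathcal C$. We usually omit the index of the sequence. Every ordered sequence has a subsequence of one of three types:
\begin{enumerate}
\item[(I)] $\xi_1$ is bounded above, and $\xi$ converges in $[-\infty,\infty)^6$;
\item[(II)] $\xi_1\to+\infty$ and $x_1-x_3$ is bounded;
\item[(III)] $\xi_1\to+\infty$ and $x_1-x_3\to+\infty$.
\end{enumerate}
The next three sections deal with these types in turn. The inequalities
\begin{equation}\label{ineq}
2w\ge x_1,\qquad3(x_1-x_4)\ge4\xi_1,\qquad-2\xi_{24}\ge x_1-x_2+x_3-x_4,\qquad-2\xi_{34}\ge x_1-x_3
\end{equation}
hold in $\mathcal C$, and so they hold up to bounded errors along ordered sequences. In particular, $w$ and $x_1-x_4$ tend to $+\infty$ in types (II) and (III).

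\section{The function $\Phi$}\label{sec:Phi}

\begin{definition}
We set $\Phi(\xi)=e^{\pi Qw/2}\J(x)$.
\end{definition}
Let $\Gamma$ be the contour that follows $\im y=3Q/8$ for $\re y<0$ and $\im y=Q/8$ for $\re y>0$, with a vertical segment in between. Put
\[
N(\xi)=\vp(w)^{1/2}\prod_{j<l}\vp(-\xi_{jl})^{\pm1/2},
\]
where the sign is $-$ if $j\le3<l$ and $+$ otherwise.

\begin{theorem}[Type I]\label{thm:Phi}
The function $\Phi$ extends to a real, symmetric, bounded, and continuous function on $[-\infty,\infty)^6$. On this whole set,
\begin{equation}\label{Phi}
\Phi(\xi)=e^{\frac{i\pi}4}N(\xi)\int_\Gamma e^{-2\pi i(y-\frac{iQ}4)^2}\,
\frac{\prod_{j\le3}\vp(y-\xi_j-\hQ)\prod_{j\ge4}\vp(-y-\xi_j)}{\vp(y-\xi_{123})\,\vp(\hQ-y-\xi_{456})}\,dy .
\end{equation}
In particular, $\Phi(-\infty,\dots,-\infty)=1/\sqrt2$. If $\delta=\frac12\xi_{1234}$ is finite, then
\begin{equation}\label{hidden}
\Phi(\xi_1-\delta,\dots,\xi_4-\delta,\xi_5+\delta,\xi_6+\delta)=e^{\pi Q\delta}\Phi(\xi).
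\end{equation}
\end{theorem}
\begin{proof}
Let $\sigma$ be the sum of the six products $\xi_j\xi_l$ with $j<l\le3$ or $4\le j<l$. We have
\[
\sum_{j\le3}(y-\xi_j-\hQ)^2+\sum_{j\ge4}(y+\xi_j)^2-(y-\xi_{123})^2-(y+\xi_{456}-\hQ)^2=4(y-\tfrac{iQ}4)^2-\tfrac{Q^2}4-iQw-2\sigma .
\]
Hence $I(y)$ equals the integrand in \eqref{Phi} times $e^{-\pi Qw/2}e^{i\pi(\sigma+Q^2/8-4\beta)}$. Likewise $w^2+\sum_{j<l}\pm\xi_{jl}^2=4\sigma$, so the prefactor in \eqref{defJ} equals $e^{i\pi(\beta-\sigma)}N(\xi)$. The terms $\sigma$ cancel, and \eqref{Phi} follows for finite $\xi$.

By \eqref{bdd}, the quotient in \eqref{Phi} is bounded uniformly in $y\in\Gamma$ and in $\xi$. This quotient and $N$ are continuous on $[-\infty,\infty)^6$, and the Gaussian is integrable on $\Gamma$. This gives boundedness and continuity. The symmetries follow from Proposition \ref{prop:D6}, since \eqref{hidden} expresses invariance under $(x_5,x_6)\mapsto(-x_6,-x_5)$.
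\end{proof}

From now on, omitted arguments of $\Phi$ are equal to $-\infty$.

\section{The function $\B$}\label{sec:B}

\begin{definition}
For $s,t\in\R$, we set $\B(s,t)=\int_{\R+iQ/4}A(y,s)e^{-2\pi iyt}\,dy$.
\end{definition}
The substitution $y\mapsto-\bar y$ shows that $\B$ is real.

\begin{theorem}[Type II]\label{thm:B}
Along an ordered sequence of type \textup{(II)},
\[
e^{\pi Qx_{12}/2}\J(x)=\B\big(\tfrac12(x_1-x_2),\tfrac12x_{12}-x_3\big)+o(1).
\]
\end{theorem}
\begin{proof}
Write $\xi_1=a+s$, $\xi_2=a-s$, and $\xi_3=a-t$. Then $a\to+\infty$, and we may assume that $s$ and $t$ converge. The left-hand side is $e^{\pi Qa}\Phi(\xi)$. We use \eqref{defJ} and \eqref{Phi} with $x_3$ and $x_4$ interchanged, and put $y=a+z$ with $\im z=Q/4$.

After the interchange, $u_4-u_3=x_{12}$ and $c_{23}-c_{14}=2x_3$. Thus \eqref{Ibound} gives the integrable bound
\[
e^{\pi Qx_{12}/2}|I(a+z)|\le Ce^{-\pi Q|\re z|/2}.
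\]
By \eqref{ineq}, the quantities $x_1-x_4$, $x_{24}$, $w$, and $-\xi_{jl}$ with $l\ge4$ all tend to $+\infty$. So every factor $\vp$ in the integrand tends to $1$, except for $\vp(z\pm s-\hQ)$ and $\vp(t-2a-z)$. By \eqref{asym}, up to factors $1+o(1)$,
\[
\vp(t-2a-z)=e^{i\pi((z+2a-t)^2+2\beta)},\qquad
N=\frac{\vp(-\xi_{12})^{1/2}}{\vp(-\xi_{13})^{1/2}\vp(-\xi_{23})^{1/2}}=e^{i\pi(2a^2-(2a-t)^2-s^2-\beta)}.
\]
Also $\vp(z+s-\hQ)\vp(z-s-\hQ)=e^{i\pi((z-iQ/2)^2+s^2+2\beta)}A(z,s)$. The product of these three expressions with $e^{\pi Qa+i\pi/4-2\pi i(a+z-iQ/4)^2}$ is $A(z,s)e^{-2\pi izt}$. Dominated convergence completes the proof.
\end{proof}

\section{The function $\T$}\label{sec:T}

In the last regime $\J$ oscillates, and its leading term is an explicit product.

\begin{definition}
For $x_1\ne x_2$, we set
\begin{equation}\label{defT}
\T(x)=e^{i\pi(\frac14+\beta-2\xi_1^2)}\,\vp(x_1-x_2-\hQ)\,\vp(-\xi_{12})^{1/2}\prod_{j=3}^6\frac{\vp(-\xi_{1j})^{1/2}}{\vp(-\xi_{2j})^{1/2}} .
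\end{equation}
\end{definition}
All factors except the second are unimodular, and $|\vp(v-\hQ)|^2=e^{\pi Qv}/m(v)$.

\begin{theorem}[Type III]\label{thm:T}
Along an ordered sequence of type \textup{(III)} with $x_1\neq x_2$,
\begin{equation}\label{osc}
e^{\pi Qx_1}\J(x)=2\re\T(x)+o\big(1+|x_1-x_2|^{-1}\big).
\end{equation}
Along every ordered sequence,
\begin{equation}\label{rough}
|\J(x)|\le C(1+|x_1-x_2|)\,e^{-\pi Qx_{13}/2}.
\end{equation}
\end{theorem}
\begin{proof}
For real $X$, let $U(X)=\frac12\sum|X-u_j|-x_1$ and $V(X)=\frac12\sum|X-c_j|-x_1$. Then \eqref{Ibound} reads
\begin{equation}\label{UVbound}
e^{\pi Qx_1}|I(X+i\eta)|\le Ce^{-2\pi[(Q/2-\eta)U(X)+\eta V(X)]}.
\end{equation}
In $\mathcal C$ we have $u_3\le u_2\le u_1\le u_4$ and $c_4\le c_1\le c_2\le c_3$. Therefore, up to bounded errors that we suppress,
\begin{equation}\label{UV}
\begin{aligned}
U&=\max\{\xi_{23}-2X,\ \xi_2-X,\ 0,\ X-\xi_1,\ 2X-2\xi_1-x_{23}\},\\
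V&=\max\{\xi_{23}-2X,\ -\xi_1-X,\ x_4-x_1,\ X-\xi_1+\xi_{45},\ 2X-2\xi_1-x_{23}\}.
\end{aligned}
\end{equation}
In particular, $U\ge\operatorname{dist}(X,[\xi_2,\xi_1])$ and $V\ge-2(x_1-x_3)-2U$. Integrating \eqref{UVbound} with $\eta=Q/8$ gives \eqref{rough}.

Now let the sequence be of type (III). By passing to subsequences, we may assume that each linear form used below is bounded or tends to $\pm\infty$. Note that $e^{\pi Qx_1}\J=e^{\pi Q\xi_1}\Phi$.

\emph{Step 1: the contour.} The set $\{V\le0\}$ is the interval $[p,p']$, where
\[
p=\max(\tfrac12\xi_{23},-\xi_1),\qquad p'=\xi_1+\min(\tfrac12x_{23},-\xi_{45}).
\]
Here $\xi_1-p\to+\infty$, and $-\xi_{45}\to+\infty$ by \eqref{ineq}. Move the contour so that it runs at height $-\epsilon$ between two vertical segments and at height $\epsilon$ outside them. Place the segments within a bounded distance of $p$ and $p'$, and at distance at least $1$ from all $u_j$. We can arrange that the only poles crossed are $\xi_1$, in case $x_{23}\to+\infty$, and $\xi_2$, in case $\xi_2-p\to+\infty$.

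On the new contour, the right-hand side of \eqref{UVbound} is at most $Ce^{-2\pi\epsilon(U+|V|)}$. Moreover,
\[
|V(X)|\ge\min(|X-p|,|X-p'|,x_1-x_4).
\]
So the part of the contour at distance more than $R$ from both $p$ and $p'$ contributes at most
\[
Ce^{-2\pi\epsilon R}+C(1+x_1-x_4)e^{-2\pi\epsilon(x_1-x_4)}=Ce^{-2\pi\epsilon R}+o(1).
\]
It remains to evaluate the residues and the parts within distance $R$ of $p$ and $p'$, and then to let $R\to\infty$. We show that the right end contributes $\T$ and the left end contributes $\overline\T$. By \eqref{ineq}, the factors of $N$ that involve $w$, or $\xi_{jl}$ with $3\le j<l$, tend to $1$.

\emph{Step 2: the right end when $x_{23}\to+\infty$.} Here $U(p')\to\infty$, so the part near $p'$ is negligible. By \eqref{Phi}, the pole $y=\xi_1$ contributes
\[
e^{i\pi(\frac14+\beta-2\xi_1^2)}N(\xi)\,\frac{\vp(x_1-x_2-\hQ)\vp(x_1-x_3-\hQ)\prod_{j\ge4}\vp(-\xi_{1j})}{\vp(-\xi_{23})\,\vp(x_{23}+\hQ)}=\T(x)(1+o(1)).
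\]

\emph{Step 3: the left end when $\xi_2-p\to+\infty$.} Here $x_2-x_3$, $\xi_{12}$, and $U(p)$ tend to $+\infty$, so only the pole $y=\xi_2$ matters. As in Step 2, its contribution to $\J$ is $1+o(1)$ times the expression $e^{-\pi Qx_1}\T(x)$ with $x_1$ and $x_2$ interchanged. Since $\xi_{12}\to+\infty$,
\[
e^{-\pi Qx_1}\T(x)=e^{-\pi Qx_{12}/2}\,e^{i\pi(\xi_2^2-\xi_1^2)}s_b(x_1-x_2-\hQ)\prod_{j=3}^6\frac{\vp(-\xi_{1j})^{1/2}}{\vp(-\xi_{2j})^{1/2}}\,(1+o(1)).
\]
The interchange acts on the leading term as complex conjugation.

\emph{Step 4: the left end when $\xi_2-p$ is bounded above.} Here $x_1-x_2\to+\infty$. By \eqref{ineq}, it follows that $-\xi_{24}\to+\infty$ and that $-\xi_4-p\ge\min(-\xi_{24},x_1-x_4)\to+\infty$. For $|y-p|\le R$, the factors $\vp(-y-\xi_j)$ and $\vp(\hQ-y-\xi_{456})$ in \eqref{Phi} therefore tend to $1$. To $\vp(y-\xi_1-\hQ)$ we apply \eqref{refl}. Up to a factor $1+o(1)$, the integrand of $e^{\pi Q\xi_1}\Phi$ then equals $e^{i\pi(2\xi_1^2-\beta)}N(\xi)$ times the integrand of \eqref{G}, with
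\[
z=y+\xi_1,\qquad a=\xi_{12},\qquad a'=\xi_{13}.
\]
The latter integrand obeys the bound \eqref{UVbound} with only the first three entries of $U$ and the first two entries of $V$ retained in \eqref{UV}. It is thus $O(e^{-2\pi\epsilon|X-p|})$, uniformly along the sequence, on the contour that stays at height $-\epsilon$ after the left vertical segment. By Lemma \ref{lem:G}, the part near $p$ contributes
\[
\frac{e^{-i\pi(\frac14+\beta-2\xi_1^2)}N(\xi)}{\vp(-\xi_{12})\vp(-\xi_{13})}+o(1)+O(e^{-2\pi\epsilon R}).
\]
The first term is $\overline{\T(x)}+o(1)$, because $x_1-x_2$ and $-\xi_{2j}$ with $j\ge4$ tend to $+\infty$.

\emph{Step 5: the right end when $x_{23}$ is bounded.} Here $x_2,\dots,x_6$ are bounded, so the sequence $x'$ in \eqref{xprime} is also ordered and of type (III). The conjugation used in the proof of Proposition \ref{prop:D6} turns the right end for $x$ into the left end for $x'$. By Step 4, the contribution is $\T(x')+o(1)$. For $j\ge2$ we have $\xi_{1j}\to+\infty$, and for $j\ge3$ we have $\xi_{2j}\to-\infty$. Thus \eqref{asym} gives
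\[
\T(x)=\exp\tfrac{i\pi}2\big(x_2^2+\dots+x_6^2-x_1^2+\tfrac12(Q^2-1)\big)+o(1),
\]
and likewise for $x'$. Hence $\T(x')=\T(x)+o(1)$, which finishes the proof.
\end{proof}

\section{Orthogonality}\label{sec:orth}

\subsection{The elements of the scheme}
\begin{definition}\label{def:kernels}
The eleven families of the scheme are the real kernels
\begin{align*}
K_\vartheta(s,t)&=\sqrt{m(2s)m(2t)}\,\J(t+s,t-s,\vartheta),&& s,t>0,\\
K^+_\alpha(s,t)&=\sqrt{m(2s)}\,e^{\pi Qt/2}\,\Phi(\tfrac t2+s,\tfrac t2-s,\alpha_1-\tfrac t2,\dots,\alpha_r-\tfrac t2),&& s>0,\ t\in\R,\\
K^-_\alpha(s,t)&=e^{\pi Q(s+t/2)}\,\Phi(\tfrac t2+s,\alpha_1-\tfrac t2,\dots,\alpha_r-\tfrac t2),&& s,t\in\R,\\
K^\B(s,t)&=\sqrt{m(2s)}\,\B(s,t),&& s>0,\ t\in\R,\\
K^\G_\alpha(s,t)&=e^{\pi Q(s+t)}\,\B(\alpha,-s-t),&& s,t\in\R.
\end{align*}
Here $\vartheta\in\R^4$. In $K^\pm_\alpha$ we take $\alpha\in\R^r$ with $r=0,1,2,3$, and in $K^\G_\alpha$ we take $\alpha\in\R$. The two elementary kernels are $e^{2\pi ist}$ and $k(-s-t+i0)$ on $\R^2$.
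\end{definition}

\begin{corollary}[Hidden symmetries]\label{cor:sym}
The kernel $K_\vartheta$ is invariant under $W(D_4)$. The kernel $K^+_\alpha(s,t+\frac12\sum\alpha_j)$ is invariant under $W(D_r)$, and $K^-_\alpha$ is invariant under $S_r$.
\end{corollary}
\begin{proof}
Use Proposition \ref{prop:D6} and the symmetry of $\Phi$. For $r\ge2$, identity \eqref{hidden} says that $K^+_\alpha(s,t)$ is unchanged by $(\alpha_1,\alpha_2,t)\mapsto(-\alpha_2,-\alpha_1,t-\alpha_{12})$.
\end{proof}

\subsection{Unitarity}
We call a kernel $K$ \emph{unitary} if the map $f\mapsto\int K(s,\cdot)f(s)\,ds$ extends from test functions to a unitary operator between the $L^2$-spaces of the two variables, with Lebesgue measure. We write $K\doteq K'$ if $K(s,t)=f(s)g(t)K'(s,t)$ almost everywhere, with $f$ and $g$ measurable and unimodular. This relation preserves unitarity.

\begin{theorem}\label{thm:unitary}
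All kernels in Definition \ref{def:kernels} are unitary.
\end{theorem}
\begin{proof}
Lemma \ref{lem:basic} covers the elementary kernels. We claim that each of the others has the form
\begin{equation}\label{factor}
K(s,t)\doteq\int_{\R+i\epsilon}a(y,s)\,\chi(y)\,a'(y,t)\,dy .
\end{equation}
Here $a$ and $a'$ are kernels from Lemma \ref{lem:basic}, possibly with $y$ translated by a real number. The function $\chi$ is holomorphic for $0\le\im y<Q/2$ and unimodular on $\R$. The data are as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
K&a(y,s)&\chi(y)&a'(y,t)\\\hline
K_\vartheta&\sqrt{m(2s)}A(y,s)&\prod_{j=1}^4s_b(c_j-\frac12\xi_{12}-y)&\sqrt{m(2t)}A(y-\vartheta_1,t)\\
K^+_\alpha,\ r\le2&\sqrt{m(2s)}A(y,s)&e^{-i\pi y^2}\prod_{j}\vp(-y-\alpha_j)&e^{-2\pi iyt}\\
K^-_\alpha,\ r\le2&k(y-s)&e^{-2\pi iy^2}\prod_{j}\vp(-y-\alpha_j)&e^{-2\pi iyt}\\
K^\B&\sqrt{m(2s)}A(y,s)&1&e^{-2\pi iyt}\\
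K^\G_\alpha&e^{-2\pi iys}&s_b(\alpha-y)s_b(-\alpha-y)&e^{-2\pi iyt}
\end{array}
\]
For $r=3$, multiply $\chi$ by $e^{-i\pi(y+\alpha_{123})^2}$ and take $a'=k(y+\alpha_{123}-t)$.

The first row is \eqref{defJ} after the shift $y\mapsto y+\frac12\xi_{12}$; the numbers $c_j-\frac12\xi_{12}$ depend only on $\vartheta$. The last row follows from the substitution $y\mapsto\hQ-y$. For $K^\pm_\alpha$, use \eqref{Phi} with
\[
\xi_1=\tfrac t2+s,\qquad\xi_2=\tfrac t2-s\ \text{ or }-\infty,\qquad\xi_3=-\infty,\qquad\xi_{3+j}=\alpha_j-\tfrac t2,
\]
where $\alpha_j=-\infty$ for $j>r$. Shift $y\mapsto y+\frac t2$, and for $r=3$ apply \eqref{refl} to the remaining denominator. On the left tail, the product of the Gaussian and $\vp(y-\xi_1-\hQ)$ is $O(e^{-2\pi\eta|X|})$, where $y=X+i\eta$, and the other factors are bounded. So $\Gamma$ can be lowered to $\R+i\epsilon$. This proves the claim.

In every case, the integrand in \eqref{factor} is $O(e^{-2\pi\eta|X|})$ for large $|X|$ and $0\le\eta\le\epsilon$, locally uniformly in $(s,t)$. Integrate it against test functions $f(s)g(t)$ and apply Fubini's theorem. The integrals over the vertical segments at $\pm X$ are $O(1/X)$, so the contour can then be moved to $\R$. We obtain $\int_\R(\mathsf af)\chi(\mathsf a'g)\,dy$, where $\mathsf a$ and $\mathsf a'$ are the unitary operators of Lemma \ref{lem:basic}. Thus the right-hand side of \eqref{factor} is the kernel of $(\mathsf a')^{\mathrm t}\chi\,\mathsf a$, where $\mathrm t$ denotes the transpose. This is a product of three unitary operators.
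\end{proof}

\subsection{The functions of Lenells and Roussillon}
In this subsection $b>0$, and we use the notation of \cite{LR} for parameters and variables. We assume that the denominators in Table \ref{tab} are nonzero. Otherwise the function in question vanishes identically because of its prefactor.

\begin{table}[h]
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|l|l}
F&\text{kernel }K&\text{Plancherel weight }\varpi\\\hline
\mathcal R&K_\vartheta(\sigma_s,\sigma_t),\ \vartheta\text{ as in \eqref{dict}}&\dfrac{m(2\sigma_s)m(2\sigma_t)}{m(2\theta_t)\prod_\pm m(\theta_0+\theta_1+\theta_t\pm\theta_\infty)}\\
\mathcal H&K^+_{(\theta_t+\theta_0,\,\theta_t-\theta_0,\,\theta_*)}(\sigma_s,\theta_t+\frac{\theta_*}2-\nu)&\dfrac{m(2\sigma_s)\,e^{\pi Q(\theta_0+\theta_t-2\nu)}}{m(2\theta_t)m(\theta_0+\theta_t+\theta_*)}\\
\mathcal S&K^+_{(\theta_t+\theta_0,\,\theta_t-\theta_0)}(\sigma_s,\theta_t-\rho)&m(2\sigma_s)\,e^{2\pi Q(\theta_0+\theta_t-\rho)}/m(2\theta_t)\\
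\mathcal X&K^+_{(\theta)}(\sigma_s,\frac\theta2-\omega)&m(2\sigma_s)\,e^{\pi Q(3\theta-2\omega)}\\
\mathcal Q&K^+_\emptyset(\sigma_s,-\eta)&m(2\sigma_s)\\
\mathcal L&K^-_{(\theta/2+\theta_t,\,\theta/2-\theta_t,\,-\theta/2)}(-\lambda,\frac\theta4-\mu)&\dfrac{e^{\pi Q(\theta/2+\theta_t-2\lambda-2\mu)}}{m(2\theta_t)m(\theta+\theta_t)}\\
\mathcal W&K^-_{(\theta_t,-\theta_t)}(-\kappa,-\omega)&e^{-2\pi Q(\kappa+\omega)}/m(2\theta_t)\\
\mathcal M&k(\zeta+\omega+i0)&e^{-2\pi Q(\zeta+\omega)}
\end{array}
\]
\caption{The variables $\sigma_s$ and $\sigma_t$ range over $\R_+$, and all others range over $\R$.\label{tab}}
\end{table}

\begin{theorem}\label{thm:LR}
For each function $F$ in Table \ref{tab}, we have $\sqrt\varpi\,F\doteq K$. In particular, $\sqrt\varpi\,F$ is a unitary kernel. For $\mathcal M$ we take the boundary value from $\im(\zeta+\omega)>0$.
\end{theorem}
\begin{proof}
The prefactor of $\mathcal R$ has squared modulus $m(2\theta_t)\prod_\pm m(\theta_0+\theta_1+\theta_t\pm\theta_\infty)$. Each of its factors depends on at most one of $\sigma_s$ and $\sigma_t$, and the same is true for the prefactor in \eqref{defJ}. This gives the first row.

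The relation $\doteq$ passes to pointwise limits when the limit $K$ is real analytic and nonzero. Indeed, choose $(s_0,t_0)$ with $K(s_0,t_0)\ne0$, and normalize the phases by $g_n(t_0)=1$. Then $f_n$ converges at $s_0$ and almost everywhere, and hence $g_n$ converges almost everywhere. By \cite{LR}, the limits defining $\mathcal H,\mathcal S,\mathcal X,\mathcal Q,\mathcal L,\mathcal W$ exist for real variables. It therefore suffices to follow $K$ and $\varpi$ along them, using Theorem \ref{thm:Phi} and $m(v)\sim e^{\pi Q|v|}$.

For $\mathcal H$ one has $\theta_\infty=\frac{\Lambda-\theta_*}2$, $\theta_1=\frac{\Lambda+\theta_*}2$, $\sigma_t=\frac\Lambda2+\nu$, and $\Lambda\to-\infty$. Replace \eqref{dict} by the $W(D_6)$-equivalent point
\[
(\sigma_s-\sigma_t,\ -\sigma_s-\sigma_t,\ \theta_\infty-\theta_t,\ \theta_0-\theta_1,\ -\theta_0-\theta_1,\ -\theta_\infty-\theta_t).
\]
Then $\xi_3\to-\infty$, and the other $\xi_j$ are the arguments of $\Phi$ in the second row. Each of the limits $\mathcal H\to\mathcal S\to\mathcal X\to\mathcal Q$ sends the last entry of $\alpha$ to $-\infty$ and fixes the remaining data. In the last of them, the normalizing factor of \cite{LR} has modulus $e^{\pi Q(\theta-\eta)}$.

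For $\mathcal L$, Corollary \ref{cor:sym} lets us rewrite the second row with $\alpha=(\theta_0+\theta_t,\theta_0-\theta_t,-\theta_*)$ and $t=\theta_0-\frac{\theta_*}2-\nu$. We take $s=-\sigma_s$, as $\mathcal H$ is even in $\sigma_s$. The limit is $\Lambda\to-\infty$ with $\theta_0=\frac{\theta+\Lambda}2$, $\theta_*=\frac{\theta-\Lambda}2$, $\sigma_s=\lambda+\frac\Lambda2$, and $\nu=\mu-\frac\Lambda4$. It sends $\frac t2-s$ to $-\infty$ and fixes the other arguments of $\Phi$. The limit $\mathcal L\to\mathcal W$ does the same with $\alpha_3-\frac t2$.

Finally, put $D_a(y)=s_b(y-a)/s_b(y+a)$. For $|\im p|<\im a<Q/2$, the hyperbolic Ramanujan formula \cite{PT,V} states that
\[
\int_\R e^{2\pi ipy}D_a(y)\,dy=s_b(\hQ-2a)\,D_{iQ/2-a}(p).
\]
With $a=\frac\zeta2+\frac{iQ}4$ and $p=\omega+\frac\zeta2-\frac{iQ}4$, it evaluates the integral for $\mathcal M$ and gives $\mathcal M=\vp(\zeta+\omega-\hQ)/\vp(\omega)$.
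\end{proof}

\begin{remark}
Let $F\ne\mathcal M$, and split $\varpi=\varpi_1\varpi_2$ according to the two variables. Then $g\mapsto\int Fg\,\varpi_2$ is unitary from $L^2(\varpi_2)$ onto $L^2(\varpi_1)$. It maps test functions to meromorphic functions, and it intertwines multiplication by the eigenvalues with the difference operators of \cite{LR}. The operators with steps $ib$ and $i/b$ are therefore essentially self-adjoint on the image of the test functions. Their closures commute strongly and have simple absolutely continuous spectrum.
\end{remark}

\subsection{Complex parameters}
\begin{theorem}\label{thm:complex}
Consider the following kernels, parameter domains, and groups:
\begin{enumerate}
\item[(a)] $K_\vartheta$, with $\sum|\im\vartheta_j|<Q$, and $W(D_4)$;
\item[(b)] $K^+_\alpha(s,t+\frac12\sum\alpha_j)$ for $r=2,3$, with $\max|\im\alpha_j|<\frac Q2$ and $\sum|\im\alpha_j|<Q$, and $W(D_r)$;
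\item[(c)] $K^-_\alpha$ for $r=2,3$, with $\max|\im\alpha_j|<\frac Q2$ and $\sum\im\alpha_j=0$, and $S_r$;
\item[(d)] $K^\G_\alpha$, with $|\im\alpha|<\frac Q2$, and $\{\pm1\}$.
\end{enumerate}
Each kernel continues analytically to its domain. There it defines a bounded operator whose inverse is its transpose. This operator is unitary whenever the parameter and its complex conjugate lie in the same orbit of the group.
\end{theorem}
\begin{proof}
Write $\alpha$ for the parameter in all cases, and keep $\sum\alpha_j$ fixed in (c). In the stated domains, all square roots have their arguments in the strip $|\im z|<Q/2$. A horizontal line separates the upward from the downward poles in \eqref{factor}, and by \eqref{bound} the integral along such a line converges. In (c) and (d) we take a line of small positive height. This gives the continuation, with a bound $|K|\le Ce^{C|\re\alpha|}$ that is locally uniform in $(\im\alpha,s,t)$.

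Suppose first that $\vartheta_1$ is real in (a), and that $\sum\im\alpha_j=0$ in (b). Then $a$ and $a'$ are as before. On $\R$, the exponential growth rates of the factors of $\chi$ cancel, and so do those in each of the two one-variable prefactors hidden in $\doteq$. By \eqref{bound}, these three functions are bounded by $Ce^{C|\re\alpha|}$. The proof of Theorem \ref{thm:unitary} now gives
\begin{equation}\label{opbound}
\sup_{\re\alpha}\Big|e^{-\sum\alpha_j^2}\iint K(s,t)f(s)g(t)\,ds\,dt\Big|\le C\|f\|\|g\|,
\end{equation}
locally uniformly in $\im\alpha$. This covers (c) and (d).

In (a) and (b), the logarithm of the left-hand side of \eqref{opbound} is convex in $\im\alpha$ by the three lines theorem. It is also invariant under the group. In (a) we have \eqref{opbound} on the segment $\im\vartheta=\tau e_2$, $|\tau|<Q$. In (b) we have it on the segment $\im\alpha=\tau(e_1-e_2)$, $|\tau|<Q/2$. The convex hulls of the orbits of these segments are exactly the stated domains, so \eqref{opbound} holds throughout.

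The operators $\mathsf K_\alpha$ are thus locally bounded and weakly holomorphic, and hence holomorphic. The identities $\mathsf K^{\mathrm t}_\alpha\mathsf K_\alpha=1$ and $\mathsf K_\alpha\mathsf K^{\mathrm t}_\alpha=1$ hold for real $\alpha$, so they hold everywhere. Finally, conjugating the kernel replaces $\alpha$ by $\bar\alpha$. If $\bar\alpha$ lies in the orbit of $\alpha$, the kernel is therefore real.
\end{proof}

\section{Completeness of the scheme}\label{sec:complete}

\begin{theorem}\label{thm:complete}
Let $\vartheta^{(n)}\in\R^4$ and $s_n,t_n\ge0$ be arbitrary sequences, and put
\[
K_n(s,t)=K_{\vartheta^{(n)}}(s_n+s,t_n+t),\qquad s>-s_n,\quad t>-t_n .
\]
After passing to a subsequence, changing $s_n$ and $t_n$ by bounded amounts, and possibly interchanging the two variables, one of the following holds.
\begin{enumerate}
\item[(a)] $K_n\to0$ locally uniformly.
\item[(b)] $K_n$ converges locally uniformly to a member of one of the eleven families, and the corresponding operators converge strongly.
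\item[(c)] $K_n(s,t)=2\re\big(f_n(s)g_n(t)E(s,t)\big)+o(1)$, where $f_n$ and $g_n$ are unimodular and $E$ is one of the two elementary kernels. The error is locally uniform away from the singularity of $E$.
\end{enumerate}
Every kernel in Definition \ref{def:kernels} occurs in this way.
\end{theorem}
\begin{proof}
We may assume that each of $s_n$ and $t_n$ is identically zero or tends to infinity. We may also assume that a single element of $W(D_6)$ maps all points $(t_n+s_n,t_n-s_n,\vartheta^{(n)})$ into $\mathcal C$, and that the image is of type (I), (II), or (III).

Put $s'=s_n+s$ and $t'=t_n+t$, and let $x$ be the image of $(t'+s',t'-s',\vartheta^{(n)})$. For any bounded sequence $(s,t)$, the sequence $x$ is ordered and of the same type. This will give local uniformity. Since $t_n+s_n\ge|t_n-s_n|$, we can arrange that
\[
x_j=t'+s',\qquad x_l=t'-s',\qquad j<l,
\]
after interchanging the variables if necessary. Then $\xi_j$ and $\xi_l$ depend on $(s,t)$ through $\frac t2+s$ and $\frac t2-s$, and the other four $\xi_h$ through $-\frac t2$. We have
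\begin{equation}\label{Kn}
K_n=\hat m(s')\hat m(t')\,e^{\pi Qx_j}\J(x)=\hat m(s')\hat m(t')\,e^{\pi Q\xi_j}\Phi(\xi),
\end{equation}
where $\hat m(s)=e^{-\pi Qs}\sqrt{m(2s)}$ is bounded on $\R_+$ and tends to $1$ at infinity.

\emph{Type} (I). If $\xi_j\to-\infty$, we get (a), because $\Phi$ is bounded. Otherwise we use
\[
2s'=\xi_j-\xi_l,\qquad2t'=-\sum_{h\ne j,l}\xi_h .
\]
If $t_n\to\infty$, at most three of the four $\xi_h$ have finite limits. By Theorem \ref{thm:Phi}, $K_n$ then tends to a translate of $K^+_\alpha$ if $s_n=0$, and to a translate of $K^-_\alpha$ if $s_n\to\infty$. If $s_n=t_n=0$, then $\xi$ is bounded and the limit is some $K_\vartheta$.

If $t_n=0$ and $s_n\to\infty$, then $x_l=-\frac w2+O(1)$ and all other coordinates are $\frac w2+O(1)$. Change the signs of $x_l$ and of one $x_h$ with $h\ne j,l$. Now $x_l=s'-t'$, $\xi_h\to-\infty$, and the other entries of $\xi$ are bounded. So the limit is a translate of $K^+_\alpha$ with $r=3$ and with the variables interchanged.

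\emph{Type} (II). We apply Theorem \ref{thm:B}, and we may permute $x_1,x_2,x_3$ freely. If $j\ge4$, we get (a), since $x_1-x_4\to\infty$. If $l\le3$, then $s_n=0$; taking $(j,l)=(1,2)$ gives a translate of $K^\B$. If $j\le3<l$, then $s_n,t_n\to\infty$; taking $j=3$ gives a translate of $K^\G_\alpha$.

\emph{Type} (III). If $j\ge3$, then \eqref{rough} gives (a). If $j=2$ and $x_1-x_2\to\infty$, then \eqref{osc} gives (a). If $j=2$ and $x_1-x_2$ is bounded, we interchange $x_1$ and $x_2$. So let $j=1$, in which case $t_n\to\infty$. Every sum of two distinct entries of $\xi$ depends on only one of $s$ and $t$. Hence \eqref{defT} shows that
\[
\T(x)\doteq e^{-2\pi ist}\vp(x_1-x_2-\hQ).
\]
If $x_1-x_2\to\infty$, then $s_n\to\infty$ and the last factor tends to $1$. If $x_1-x_2$ is bounded and $l=2$, then $s_n=0$ and $\hat m(s)|\vp(2s-\hQ)|=1$. In both cases \eqref{osc} gives (c) with the Fourier kernel. If $x_1-x_2$ is bounded and $l\ge3$, then $s_n\to\infty$, and a bounded translation makes $x_1-x_2=s+t$. Then $\overline\T\doteq k(-s-t)$, and we again get (c).

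In case (b), extend all operators by zero to $L^2(\R)$. Locally uniform convergence of the kernels implies weak convergence of the operators. By Theorem \ref{thm:unitary}, the norms of the images converge as well, so the convergence is strong.

It remains to realize each kernel. For $K^\pm_\alpha$, let the omitted arguments of $\Phi$ tend to $-\infty$. For $K^\B$ and $K^\G_\alpha$, take $x$ at a bounded distance from $(n,n,n,0,0,0)$. For the elementary kernels, take $x$ at a bounded distance from $(n,n,0,0,0,0)$.
\end{proof}

\begin{remark}
Read as statements about $\Phi$, Theorem \ref{thm:B} and formula \eqref{osc} remain valid when $\xi_4=\xi_5=\xi_6=-\infty$. To see this, replace $-\infty$ by sufficiently negative numbers. This gives the arrows $\mathcal X\to\B$ and $\mathcal W\to\G$ in Figure \ref{fig}.

It also shows that, for real $\zeta$ and $\omega$ with $\zeta+\omega\ne0$,
\[
|\mathcal W(b,\theta_t,\theta_t+\zeta,\omega)|=2\,|\mathcal M(b,\zeta,\omega)|\,\big|\cos\big(2\pi\theta_t(\zeta+\omega)+\psi\big)\big|+o(1),\qquad\theta_t\to-\infty,
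\]
where $\psi$ does not depend on $\theta_t$. The limit defining $\mathcal M$ is established in \cite[Theorem 10.2]{LR} in a domain where $\im(\zeta+\omega)>0$. It does not exist at these real points, contrary to the first assertion of \cite[Proposition 10.5]{LR}. We have not used that assertion.
\end{remark}

\section{The functions $\mathcal P$, $\mathcal A$, and $\G$}\label{sec:new}

\subsection{Definition and integral representation}
Besides $\B$, the elements that are absent from \cite{LR} are
\[
\mathcal P(s,t)=\int e^{-2\pi iy(y+t)}k(y-s)\vp(-y-\alpha)\,dy,\qquad\mathcal A=\mathcal P|_{\alpha=-\infty},\qquad\G=K^\G_\alpha .
\]
By \eqref{factor}, $\mathcal P\doteq K^-_{(\alpha)}$ and $\mathcal A\doteq K^-_\emptyset$. For complex variables, let the contours separate the upward from the downward poles. Take the right tail sufficiently low. Take the left tail sufficiently high for $\mathcal P$ and $\mathcal A$, and sufficiently low for $\B$. The integrals then converge by \eqref{asym}. Thus $\mathcal P$ is meromorphic on $\C^2$, and $\mathcal A$, $\B$, and $\G$ are entire.

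\subsection{Difference equations}
Write $q^a=e^{2\pi ib^2a}$, $z_v=e^{2\pi bv}$, and $D_v=e^{ib\partial_v}$. Define
\[
L=z_s^{-1}(1+q^{1/2}D_s^{-1}),\qquad L_\pm=\frac{i}{2\sinh2\pi bs}\big(e^{\pm\pi bs}D_s^{1/2}-e^{\mp\pi bs}D_s^{-1/2}\big).
\]

\begin{proposition}
The following equations hold, as do the ones obtained by replacing $b$ with $1/b$:
\begin{align*}
\big(D_t+z_t^{-1}(q^{1/2}D_t^{-1}+z_\alpha)\big)\mathcal P&=z_s\mathcal P,&D_s\big(qL^2+q^{1/2}z_\alpha L\big)\mathcal P&=z_t\mathcal P,\\
\big(D_t+D_t^{-1}+z_t^{-1}\big)\B&=(z_s+z_s^{-1})\B,&q^{-1/4}L_-L_+\B&=z_t\B,
\end{align*}
\[
z_t^{-1}\big(q^{-1/2}D_t+q^{1/2}D_t^{-1}+z_\alpha+z_\alpha^{-1}\big)\G=z_s\G .
\]
The last equation also holds with $s$ and $t$ interchanged. The function $\mathcal A$ satisfies the equations for $\mathcal P$ with $z_\alpha=0$.
\end{proposition}
\begin{proof}
We have $\vp(v+ib)=(1+q^{-1/2}z_v^{-1})\vp(v)$, and $D_t$ multiplies the integrands of $\mathcal P$ and $\B$ by $z_y$. In the integrand of $\mathcal P$, first shift $s$ by $-ib$, and then shift both $s$ and $y$ by $-ib$. This gives
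\[
D_t^{-1}\mathcal P=L\mathcal P,\qquad z_tD_s^{-1}\mathcal P=(qD_t^{-2}+q^{1/2}z_\alpha D_t^{-1})\mathcal P .
\]
Eliminating $D_s$ or $D_t$ yields the two equations for $\mathcal P$. The equations for $\B$ follow from
\[
A(y+ib,s)=(z_s+z_s^{-1}-z_y-z_y^{-1})A(y,s),\qquad L_\pm A(y,s)=e^{\pm\pi b(y-\frac{ib}2)}A(y-\tfrac{ib}2,s).
\]
The equation for $\G$ restates the first equation for $\B$. All four functions are invariant under $b\mapsto1/b$.
\end{proof}

\subsection{Polynomial limits}
Let $\Psi$ be the integral in \eqref{Phi} with $\xi_3=\xi_5=\xi_6=-\infty$, continued to complex $\xi$ with contours as for $\mathcal P$. It converges if $\im\xi_{12}>-Q/2$ or if $\xi_2=-\infty$. Let $\Psi_0$ be $2\pi i$ times the residue of its integrand at $y_0=\hQ-\xi_4$. Put $z_j=e^{2\pi b\xi_j}$.

\begin{proposition}
Let $b^2\notin\mathbb Q$, let $n\ge0$ be an integer, and assume that $\vp(-\xi_{24})\ne0,\infty$. As $\xi_{14}\to\hQ+ibn$,
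\[
\frac{\Psi}{\Psi_0}\to
\begin{cases}
{}_2\phi_1\big(q^{-n},-q^{1/2}/(z_2z_4);0;q,-q^{1/2}z_1z_2\big),&\xi_2\text{ finite},\\[2pt]
{}_1\phi_1\big(q^{-n};0;q,-q^{n+3/2}/z_4^2\big),&\xi_2=-\infty .
\end{cases}
\]
\end{proposition}
\begin{proof}
The contour is pinched only at the poles $y_0+ilb$ with $0\le l\le n$. Move it across these poles. The remaining integral stays bounded, whereas $\Psi_0\to\infty$. The shift $y\mapsto y+ib$ multiplies the integrand by
\[
-q^{1/2}\,\frac{(z_y-z_1)(z_y-z_2)}{1+q^{1/2}z_4z_y}.
\]
At $y=y_0+ilb$ we have $z_y=-q^{l+1/2}/z_4$, which equals $q^{l-n}z_1$ in the limit. The quotients of consecutive residues are therefore those of consecutive terms of the stated series.
\end{proof}

In the notation of \cite[Chapter 14]{KLS2010}, this gives the following polynomials, up to constant factors.
\begin{itemize}
\item For $\mathcal X$, take $(\xi_1,\xi_2,\xi_4)=(\frac t2+s,\frac t2-s,\alpha-\frac t2)$. The limit is the $q$-Bessel polynomial $y_n(-q^{-1/2}z_t;-qz_\alpha^{-2};q)$.
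\item For $\mathcal W$, take $(\xi_1,\xi_2,\xi_4)=(\alpha_1-\frac t2,\frac t2+s,\alpha_2-\frac t2)$. The limit is the Al-Salam--Carlitz polynomial $U_n^{(a)}(-q^{-1/2}z_{\alpha_2}z_s;q)$ with $a=z_{\alpha_2}/z_{\alpha_1}$.
\item For $\mathcal P$, take $(\xi_1,\xi_2,\xi_4)=(\frac t2+s,-\infty,\alpha-\frac t2)$. The limit is the Stieltjes--Wigert polynomial $S_n(q^{1/2}z_tz_\alpha^{-2};q)$.
\end{itemize}

\section{Perspectives}\label{sec:persp}

Theorem \ref{thm:complete} concerns real parameters, fixed $b$, and the unitary normalization. It does not address limits in which $b$ varies or the imaginary parts of the parameters diverge.

At the boundary of the domains (a)--(c) in Theorem \ref{thm:complex}, singularities of the kernels reach the real axis. Beyond it one expects discrete terms in the inversion formulas. We have not determined these terms.

Finally, \cite{LR} asks for a non-symmetric version of the scheme. The factorization \eqref{factor} suggests starting from a non-symmetric analog of the single kernel $A(y,s)$.

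\end{document}
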